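\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}

\begin{document}

\title{Square-free graphs with no long induced path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karthick and Maffray proved that $(P_6,C_4)$-free graphs satisfy
$\chi\le\lceil 5\omega/4\rceil$. For longer paths the best known bound, due
to Nguyen and Oum, is linear in $\omega$ with a coefficient exponential in the
length of the path. We show that for all $t\ge4$, every $(P_t,C_4)$-free graph
has a vertex whose neighborhood is the union of $t-3$ cliques, so that
$\chi\le(t-3)(\omega-1)+1$. For $t=7$ we prove a decomposition theorem: such a
graph has a clique cutset, a universal vertex or a bisimplicial vertex, or it
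is a blowup of the Petersen graph or of the icosahedron. We obtain
$\chi\le2\omega-1$ for all $(P_7,C_4)$-free graphs, and determine their maximum
degeneracy exactly for every value of $\omega$. The coefficient $5/4$ does not
extend to this class, where at least $4/3$ is needed.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and have at least one vertex. We
write $\chi(G)$, $\omega(G)$ and $\delta(G)$ for the chromatic number, the
clique number and the minimum degree of $G$. We say that $G$ \emph{contains}
$F$ if $F$ is isomorphic to an induced subgraph of $G$, and that $G$ is
\emph{$(F_1,\ldots,F_k)$-free} if it contains none of $F_1,\ldots,F_k$. The
path and the cycle with $t$ vertices are $P_t$ and $C_t$, and $C_4$ is also
called the \emph{square}.

Gy\'arf\'as \cite{Gy} proved that the chromatic number of a $P_t$-free graph is
bounded by a function of its clique number. Much better bounds are available
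when the square is excluded too. For $(P_6,C_4)$-free graphs, Gaspers and Huang
\cite{GH} obtained $\chi\le\frac32\omega$, and Karthick and Maffray \cite{KM}
obtained the tight bound $\chi\le\lceil\frac54\omega\rceil$.

Several later papers treat $(P_7,C_4)$-free graphs in which a third graph is
forbidden. When that graph is $C_5$, Cameron, Huang, Penev and Sivaraman
\cite{CHPS} proved $\chi\le\frac32\omega$, which Huang \cite{Hu} lowered to
$\lceil\frac{11}{9}\omega\rceil$. The bound $\lceil\frac54\omega\rceil$ was
proved by Huang, Zhou and Chang \cite{HZC} when it is $C_6$, and by Chen and Xu
\cite{CX} when it is the bull. Chen, Wu and Xu \cite{CWX} proved
$\chi\le2\omega-1$ when it is the gem.

With no third forbidden graph, Nguyen and Oum \cite{NO} showed that
$(P_t,C_4)$-free graphs are linearly $\chi$-bounded for every $t$. Their
Theorem~2.1, with $s=2$ and $q=\omega$, gives $\chi<2^{t+1}\omega$. As far as we
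know this is the best previous linear bound for every $t\ge7$; for $t=7$ it
reads $\chi<256\,\omega$. Our first result makes the coefficient linear in $t$.

\begin{theorem}\label{thm:path}
Let $t\ge4$ and let $G$ be a $(P_t,C_4)$-free graph. Then $G$ has a vertex
whose neighborhood is the union of at most $t-3$ cliques. Consequently
\[\chi(G)\le(t-3)(\omega(G)-1)+1.\]
\end{theorem}

The number of cliques is best possible for $t=4,5,6$, as $K_2$, $C_5$ and the
Petersen graph show, although for these $t$ the chromatic bound is weaker than
the known ones. For $t=7$, the first case not covered by \cite{KM}, we prove
more. In particular we remove the gem-free hypothesis from the result of
\cite{CWX}.

\begin{theorem}\label{thm:p7}
Let $G$ be a $(P_7,C_4)$-free graph with $\omega(G)=q$. Then
$\chi(G)\le2q-1$. Moreover,
\[
\delta(G)\le
\begin{cases}
2q-1 & \text{if $q$ is divisible by $2$ or by $3$,}\\
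2q-2 & \text{otherwise,}
\end{cases}
\]
and this bound on $\delta(G)$ is attained for every $q\ge1$.
\end{theorem}

To compare these bounds with the truth, let $c_t$ be the infimum of the numbers
$c$ such that $(P_t,C_4)$-free graphs satisfy $\chi\le c\,\omega+O(1)$. Thus
$c_6=\frac54$ by \cite{KM}. Let $R(C_4,K_n)$ be the least $N$ such that every
graph on $N$ vertices has a $4$-cycle (not necessarily induced) or a stable set
of size $n$.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}[(i)]\setlength\itemsep{0pt}
\item For every $q\ge1$ there is a $(P_7,C_4)$-free graph with $\omega=q$ and
$\chi\ge\lceil\frac{4q-1}{3}\rceil$.
\item For every $n\ge3$ we have $R(C_4,K_n)\le3(n-1)c_{2n-1}+1$. Hence
$c_t=\Omega(\sqrt t/\log t)$.
\end{enumerate}
\end{theorem}

By (i), the bound $\lceil\frac54\omega\rceil$ of \cite{CX,HZC,KM} is false for
general $(P_7,C_4)$-free graphs, for instance when $\omega=8$. We do not
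determine $c_7$: our results give $\frac43\le c_7\le2$, and we expect the lower
value to be correct. For large $t$ they show that $c_t$ grows polynomially,
with an exponent between $\frac12$ and $1$. By (ii), replacing $t-3$ by
$O(t^{1-\varepsilon})$ in Theorem~\ref{thm:path} would prove Erd\H{o}s's
conjecture \cite{Er} that $R(C_4,K_n)=O(n^{2-\varepsilon})$ for some
$\varepsilon>0$, which to our knowledge is open.

A polynomial coefficient also suffices when the path is replaced by any tree.
Here linearity in $\omega$ follows from a theorem of Fox, Nenadov and Pham
\cite{FNP}, and the improved coefficient in \cite{NO} is at least exponential
in the size of the tree.

\begin{theorem}\label{thm:tree}
Let $T$ be a tree with $t\ge2$ vertices and maximum degree $\Delta$. Then every
$(T,C_4)$-free graph $G$ satisfies $\chi(G)\le(4t+2\Delta^2)\,\omega(G)$.
\end{theorem}

Theorem~\ref{thm:p7} comes from a structural result, for which we need some
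terminology.

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a
neighbor in $X$, and let $N[X]=X\cup N(X)$. For a single vertex we write $N(x)$
and $N[x]$. We often identify a set with the subgraph it induces. Two disjoint
sets are \emph{complete} to each other if all edges between them are present,
and \emph{anticomplete} if none is. A vertex outside $X$ is \emph{mixed} on $X$
if it has both a neighbor and a non-neighbor in $X$. The \emph{trace} of a
vertex $u$ on $X$ is $N[u]\cap X$.

Cliques may be empty. A \emph{clique cutset} is a clique whose deletion leaves
a disconnected graph. A vertex $v$ is \emph{universal} if $N[v]=V(G)$,
\emph{simplicial} if $N(v)$ is a clique, and \emph{bisimplicial} if $N(v)$ is
the union of two cliques. A \emph{hole} is an induced cycle with at least four
vertices.

\paragraph{Some special graphs}
\begin{itemize}\setlength\itemsep{0pt}
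\item The \emph{Petersen graph} has vertices $h_i,g_i$ and edges $h_ih_{i+1}$,
$h_ig_i$, $g_ig_{i+2}$ ($i\bmod5$).
\item The \emph{icosahedron} consists of a \emph{ring} $w_0,\ldots,w_9$, with
edges $w_iw_{i+1}$ and $w_iw_{i+2}$ ($i\bmod10$), and two non-adjacent
\emph{poles} $p,p'$. The neighbors of $p$ are the $w_i$ with $i$ even, and
those of $p'$ are the $w_i$ with $i$ odd. Deleting $p'$ gives the graph $I^-$.
\item The graph $J_1$ consists of two triangles $a_1b_1c_1$ and $a_2b_2c_2$,
three further vertices $a,b,c$, and the edges $aa_1$, $aa_2$, $bb_1$, $bb_2$,
$c_1c_2$, $ca$, $cb$.
\item The graph $J_2$ has vertices $x_i,y_i,z_i$ ($i=1,2,3$). Its edges are
$y_iz_i$ for all $i$, and $x_iy_j$ and $z_iz_j$ for all $i\ne j$.
\end{itemize}

\paragraph{Blowups}
A \emph{blowup} of a graph $\Gamma$ is obtained by replacing each vertex $x$
with a non-empty clique $Q_x$, where $Q_x$ and $Q_y$ are complete to each other
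if $xy\in E(\Gamma)$ and anticomplete otherwise. It is the \emph{$k$-blowup} if
every $Q_x$ has size $k$. Blowups of $(P_7,C_4)$-free graphs are
$(P_7,C_4)$-free. We call a graph \emph{exceptional} if it arises from a blowup
of the Petersen graph or of the icosahedron by adding a possibly empty set of
universal vertices.

\begin{theorem}\label{thm:struc0}
Every $(P_7,C_4)$-free graph has a clique cutset, a universal vertex or a
bisimplicial vertex, or is a blowup of the Petersen graph or of the
icosahedron.
\end{theorem}

Since the minimum degree cannot be bounded by decomposing along clique cutsets
alone, we prove the following stronger form.

\begin{theorem}\label{thm:struc}
Let $G$ be a $(P_7,C_4)$-free graph with no bisimplicial vertex. Then there is
a non-empty set $Z\subseteq V(G)$ such that $N(Z)$ is a clique and $G[N[Z]]$ is
exceptional.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:struc0}, assuming
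Theorem~\ref{thm:struc}]
Suppose that $G$ has no bisimplicial vertex, and take $Z$ as above. Either
$N(Z)$ is a clique cutset, or $N[Z]=V(G)$ and $G$ is exceptional.
\end{proof}

Chudnovsky and Seymour \cite{CS} proved that every even-hole-free graph has a
bisimplicial vertex, which covers the $C_6$-free case of these two theorems. We
do not use their theorem, nor any of the results above on subclasses.

\section{Square-free graphs without a given path or tree}

We begin with three standard facts. The first will mostly be used without
mention.

\begin{lemma}\label{lem:c4}
The following hold in every $C_4$-free graph.
\begin{enumerate}[(a)]\setlength\itemsep{0pt}
\item The common neighbors of two non-adjacent vertices form a clique. In
particular, if a trace on $X$ includes two non-adjacent vertices, then it
includes all their common neighbors in $X$.
\item If $x,y$ are adjacent, then $N(x)\sm N[y]$ is anticomplete to
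$N(y)\sm N[x]$. In particular, their neighborhoods in a clique disjoint from
$\{x,y\}$ are comparable by inclusion.
\item If $u,v$ are distinct and non-adjacent and $N(u)\sm N(v)$ is a clique,
then $u$ is bisimplicial.
\end{enumerate}
\end{lemma}
\begin{proof}
A failure of (a) or (b) gives an induced $C_4$, and (c) follows from (a).
\end{proof}

The next proof is a variant of Gy\'arf\'as's path argument \cite{Gy}. We allow
the path to be shortened as well as extended, and we do not ask it to dominate
the vertices that are complete to the current connected set. These vertices
form a single clique, however many steps have been taken.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Call a pair $(P,Z)$ \emph{admissible} if:
\begin{itemize}\setlength\itemsep{0pt}
\item $P=p_1$-$\cdots$-$p_m$ is an induced path, possibly empty;
\item $Z$ is a connected set, not a clique, disjoint from $P$ and anticomplete
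to it;
\item every vertex that is mixed on $Z$ has a neighbor in $P$.
\end{itemize}
We may assume that some component of $G$ is not a clique. Together with the
empty path it forms an admissible pair. Choose an admissible pair $(P,Z)$ with
$|Z|$ minimum, and let $U$ be the set of vertices outside $Z$ that are complete
to $Z$. As $Z$ is not a clique, $U$ is a clique.

We define an integer $j$ and a vertex $x$. If no vertex is mixed on $Z$, let
$j=0$ and let $x\in Z$ have a non-neighbor in $Z$. Otherwise, for each vertex
$y$ mixed on $Z$ let $i(y)$ be the least $i$ with $yp_i\in E(G)$, and choose a
mixed vertex $x$ with $j=i(x)$ maximum. In both cases
$P'=p_1$-$\cdots$-$p_j$-$x$ is an induced path, $x$ has a neighbor and a
non-neighbor in $Z$, and every vertex mixed on $Z$ has a neighbor in
$\{p_1,\ldots,p_j\}$.

Let $Z'$ be a component of $Z\sm N[x]$, and let $Y=N(Z')\cap Z$. Then
$Y\subseteq N(x)$, and $Y\ne\es$ because $Z$ is connected. Also
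\begin{equation}\label{eq:boundary}
N(Z')\subseteq U\cup Y\cup N(p_1)\cup\cdots\cup N(p_j).
\end{equation}
So every vertex mixed on $Z'$ has a neighbor in $P'$. Since $|Z'|<|Z|$, the
pair $(P',Z')$ is not admissible, and therefore $Z'$ is a clique.

Pick $z\in Z'$. It has no neighbor in $P'$. By (\ref{eq:boundary}) and
Lemma~\ref{lem:c4}(a), $N(z)$ is covered by the $j+2$ cliques
\[
Z'\cup U,\qquad N(z)\cap Y,\qquad N(z)\cap N(p_i)\quad(1\le i\le j).
\]
If $y\in Y$ is adjacent to $z'\in Z'$, then $P'$-$y$-$z'$ is an induced path
with $j+3$ vertices, so $j\le t-4$. If $j\le t-5$ we are done. If $j=t-4$, then
no such path can be extended within $Z'$, so $Y$ is complete to $Z'$. As
$Y\subseteq Z$, it is also complete to $U$. The first two cliques therefore
merge into one, which leaves $j+1=t-3$ cliques.

It follows that every induced subgraph of $G$ has a vertex of degree at most
$(t-3)(\omega(G)-1)$, and greedy coloring gives the bound on $\chi(G)$.
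\end{proof}

For trees we use a theorem of Wagon \cite{Wa}, stated for the complement: a
$C_4$-free graph with no stable set of size $k$ can be covered by $\binom k2$
cliques.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $q=\omega(G)$ and $m=\bigl(t-2+\binom\Delta2\bigr)q$. For
$F\subseteq E(G)$ write $N_F(v)=\{u\mid uv\in F\}$. Start with $F=E(G)$. While
there is an ordered pair $(u,v)$ with $uv\in F$ and $|N_F(v)\sm N[u]|\le m$,
delete $uv$ from $F$ and charge it to $v$.

No vertex $v$ is charged more than $2m+2q$ times. Indeed, among the first $q$
edges charged to $v$ there are two, $uv$ and $u'v$, with $u,u'$ non-adjacent.
Of the later edges $wv$ charged to $v$, at most $m$ have $w\notin N[u]$, at
most $m$ have $w\notin N[u']$, and at most $q$ have $w\in N(u)\cap N(u')$.

Suppose that $F\ne\es$ at the end. Root $T$ at a leaf and map the edge at the
root to an edge of $F$. We grow an induced copy of $T$ with all its edges in
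$F$, adding all children of a vertex at once. Let $v$ be an embedded vertex
whose children are still to be added, and let $u$ be its parent. The other
embedded vertices, at most $t-2$ in number, are non-adjacent to $v$, so each has
at most $q$ neighbors in $N_F(v)$. Hence more than $\binom\Delta2q$ vertices of
$N_F(v)\sm N[u]$ have no embedded neighbor except $v$. By Wagon's theorem they
include a stable set of size $\Delta$, from which we take the children of $v$.
Thus $G$ contains $T$, a contradiction.

So every edge is charged, and $\delta(G)\le4m+4q<(4t+2\Delta^2)q$. The same
holds for all induced subgraphs of $G$, and the theorem follows.
\end{proof}

\section{Structure of $(P_7,C_4)$-free graphs}

This section proves Theorem~\ref{thm:struc}. Throughout, $G$ is
$(P_7,C_4)$-free, so its holes have length $5$, $6$ or $7$. We first treat the
graphs that contain one of the special graphs, and then show that one of these
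must appear when there is no bisimplicial vertex.

\subsection*{When there is a $J_1$ or a $J_2$}

Since $G$ is $P_7$-free:
\begin{equation}\label{eq:c7}
\mbox{No trace on a hole of length $7$ is a non-empty clique.}
\end{equation}

\begin{lemma}\label{lem:c7}
Let $C=v_0$-$v_1$-$\cdots$-$v_6$-$v_0$ be a hole of $G$. Suppose that $v_0$ is
not bisimplicial, and that no common neighbor $r$ of $v_1$ and $v_6$ satisfies
$N[r]\subsetneq N[v_0]$. Then some neighbor of $v_0$ is anticomplete to
$\{v_2,v_5\}$ and has a neighbor in $\{v_3,v_4\}$.
\end{lemma}
\begin{proof}
Suppose not. The sets $A=N(v_0)\cap N(v_2)$ and $B=N(v_0)\cap N(v_5)$ are
cliques. By (\ref{eq:c7}), every vertex of $T=N(v_0)\sm(A\cup B)$ has trace
$\{v_6,v_0,v_1\}$ on $C$, so $T$ is a clique too. As $v_0$ is not bisimplicial,
some $r\in T$ has a non-neighbor $x\in A$ and a non-neighbor $y\in B$. Let $C'$
be the hole obtained from $C$ by replacing $v_0$ with $r$.

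The vertex $x$ is adjacent to $v_1$. It is not adjacent to $v_6$, since it is
not adjacent to $r$; hence it is not adjacent to $v_5$. By (\ref{eq:c7}) for
$C'$ it has a neighbor in $\{v_3,v_4\}$, and in either case $xv_3\in E(G)$.
Symmetrically, $y$ is adjacent to $v_6,v_5,v_4$ and not to $v_1,v_2$.

Since $N[r]\ne N[v_0]$, the hypothesis gives a neighbor $w$ of $r$ outside
$N[v_0]$. By Lemma~\ref{lem:c4}(b), $w$ is adjacent to neither $x$ nor $y$.
Also $w$ is not adjacent to both $v_1$ and $v_6$.

Suppose that $wv_2\in E(G)$. Then $w$ is adjacent to $v_1$, so not to $v_6$,
and so not to $v_5$. It is not adjacent to $v_3$, because $wx\notin E(G)$, and
so not to $v_4$. This contradicts (\ref{eq:c7}) for $C$. Hence
$wv_2\notin E(G)$, and symmetrically $wv_5\notin E(G)$.

By symmetry we may assume that $wv_6\notin E(G)$. By (\ref{eq:c7}) for $C'$,
$w$ has a neighbor in $\{v_3,v_4\}$, and then (\ref{eq:c7}) for $C$ gives
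$wv_1\in E(G)$. Therefore $w$ is adjacent to $v_4$ and not to $v_3$. Finally
$xv_4\notin E(G)$, as otherwise $\{x,v_1,w,v_4\}$ induces a $C_4$. Now
$v_5$-$v_4$-$w$-$r$-$v_0$-$x$-$v_2$ is a $P_7$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:j}
If $G$ contains $J_1$ or $J_2$, then $G$ has a bisimplicial vertex.
\end{theorem}
\begin{proof}
Suppose not, and choose a copy $J$ of $J_1$ or $J_2$ minimizing the sum of the
degrees in $G$ of its vertices. If $v_0$ has degree two in $J$, then no common
neighbor $r$ of its two neighbors in $J$ has $N[r]\subsetneq N[v_0]$, for
otherwise $r$ could replace $v_0$. So Lemma~\ref{lem:c7} applies to $v_0$ and
every $7$-hole of $J$ through $v_0$. The vertex it provides lies outside $J$.
Traces are taken on $J$ unless stated otherwise.

\smallskip
\emph{Case 1: $J=J_1$.} The hole $c$-$a$-$a_1$-$c_1$-$c_2$-$b_2$-$b$-$c$ yields
a neighbor $u$ of $c$ that is anticomplete to $\{a_1,b_2\}$ and adjacent to
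$c_1$ or $c_2$. Exchanging both the letters $a,b$ and the indices $1,2$ is an
automorphism of $J_1$ that preserves this hole, so we may assume that
$uc_2\in E(G)$. Then $u$ is not adjacent to $b$ (because of $b_2$), hence not
to $b_1$ (because of $b$). Since $u$-$c_2$-$b_2$-$b$-$b_1$-$a_1$-$a$ is not a
$P_7$, $u$ is adjacent to $a$. So it is adjacent to $a_2$ and not to $c_1$, and
its trace is $\{c,a,a_2,c_2\}$.

The same argument for the hole $c$-$a$-$a_2$-$c_2$-$c_1$-$b_1$-$b$-$c$ yields a
vertex $u'$ with trace $\{c,a,a_1,c_1\}$ or $\{c,b,b_2,c_2\}$. With the first
trace, either $\{u,c_2,c_1,u'\}$ induces a $C_4$ or
$u$-$a_2$-$b_2$-$b$-$b_1$-$a_1$-$u'$ is a $P_7$. With the second, either
$\{u,a_2,b_2,u'\}$ or $\{u,c,u',c_2\}$ induces a $C_4$.

\smallskip
\emph{Case 2: $J=J_2$.} For each $i$, the set $C^i=J\sm\{x_i,z_i\}$ induces a
$7$-hole. Let $\{i,j,k\}=\{1,2,3\}$. We claim that:
\begin{equation}\label{eq:j2}
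\mbox{Some vertex has trace $\{x_i,z_i\}$ or $\{x_i,y_k,x_j,y_i\}$.}
\end{equation}
Proof: The hole $C^j=x_i$-$y_j$-$x_k$-$y_i$-$z_i$-$z_k$-$y_k$-$x_i$ yields a
neighbor $u$ of $x_i$ that is anticomplete to $\{x_k,z_k\}$ and adjacent to
$y_i$ or $z_i$. If $uy_i\in E(G)$, then $u$ is not adjacent to $y_j$, hence not
to $z_j$. By (\ref{eq:c7}) its trace on $C^i$ is $\{y_i,x_j,y_k\}$, and then
$uz_i\notin E(G)$. If $uy_i\notin E(G)$, then $u$ is adjacent to $z_i$, so not
to $y_k$, and so not to $x_j$. Its trace on $C^i$ lies in $\{y_j,z_j\}$, and is
empty by (\ref{eq:c7}). This proves (\ref{eq:j2}).

Suppose that $\{x_i,z_i\}$ is a trace for two values of $i$, say of $u_1$ and
$u_2$ for $i=1,2$. Then either $\{u_1,z_1,z_2,u_2\}$ induces a $C_4$ or
$u_1$-$x_1$-$y_2$-$x_3$-$y_1$-$x_2$-$u_2$ is a $P_7$. So we may assume that it
is a trace for neither $i=1$ nor $i=2$. By (\ref{eq:j2}) there are vertices
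$u,u',u''$ with respective traces
\[
\{x_1,y_3,x_2,y_1\},\qquad\{x_1,y_2,x_3,y_1\},\qquad\{x_2,y_3,x_1,y_2\}.
\]
By Lemma~\ref{lem:c4}(a), $u$ is adjacent to $u'$ and $u''$. Then either
$\{u',y_1,x_2,u''\}$ or $\{u',u,u'',y_2\}$ induces a $C_4$, a contradiction.
\end{proof}

\subsection*{When there is an $I^-$}

We identify a trace on the ring $w_0,\ldots,w_9$ with its set of indices, and
write $[i,j]$ for the cyclic interval $\{i,i+1,\ldots,j\}$ modulo $10$.

\begin{lemma}\label{lem:ring}
For every copy of $I^-$ in $G$, each trace on the ring is empty, the whole
ring, an interval of size $4$ or $5$, or one of the two parity classes.
\end{lemma}
\begin{proof}
Let $R$ be the trace of a vertex $u$. We may assume that $u$ is not on the ring
and that $R$ is neither empty nor the whole ring. For all $i$:
\begin{enumerate}[(R1)]\setlength\itemsep{0pt}
\item if $i,i+3\in R$, then $i+1,i+2\in R$;
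\item if $i,i+4\in R$, then $i+2\in R$;
\item if $i\in R$, then $R$ meets $\{i+1,i+3,i+4,i+6,i+7\}$.
\end{enumerate}
The first two rules come from Lemma~\ref{lem:c4}(a). The third holds because
$u$-$w_i$-$w_{i+1}$-$w_{i+3}$-$w_{i+4}$-$w_{i+6}$-$w_{i+7}$ is not a $P_7$.

Suppose that two elements of $R$ differ by $3$. By (R1), $R$ includes a maximal
interval $L$ of size at least $4$. Let $i$ be its last element. If $|L|\ge7$,
then $i+4=i-6\in R$, so $i+2\in R$ by (R2), and $i+1\in R$ by (R1), a
contradiction. If $|L|=6$, then $L$ has three even elements, so $u$ is adjacent
to $p$. One end of $L$ is odd, and the ring vertex just beyond it is a common
neighbor of that end and $p$, again contradicting maximality. So
$|L|\in\{4,5\}$. Any element of $R\sm L$ would lie two or three steps beyond an
end of $L$, and (R1) would extend $L$. Hence $R=L$.

Now suppose that no two elements of $R$ differ by $3$. Applying (R3) to an
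element of $R$ whose successor is not in $R$, we find two elements that differ
by $4$. So $i-2,i,i+2\in R$ for some $i$. Every index of the opposite parity
differs by $3$ from one of these, and is therefore not in $R$. By (R3) one of
$i+4,i+6$ is in $R$, and by (R2) both are. Thus $R$ is a parity class.
\end{proof}

\begin{theorem}\label{thm:iminus}
If $G$ contains $I^-$ but not the icosahedron, then some ring vertex of some
copy of $I^-$ is bisimplicial in $G$.
\end{theorem}
\begin{proof}
Fix a copy of $I^-$. A vertex whose trace is the odd parity class is not
adjacent to $p$ and would complete an icosahedron. So this trace does not
occur, for any copy.

The traces $[0,3]$ and $[9,2]$ do not both occur. Indeed, vertices $r$ and $r'$
with these respective traces are not adjacent to $p$, so either
$p$-$w_6$-$w_7$-$w_9$-$r'$-$r$-$w_3$ or
$r$-$w_3$-$w_4$-$w_6$-$w_7$-$w_9$-$r'$ is a $P_7$. Using the symmetry
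$i\mapsto2-i$, we may assume that $[9,2]$ does not occur.

Let $T$ be the set of vertices with trace $[9,3]$. It is a clique, it includes
$w_1$, and it is anticomplete to $p$. So any vertex of $T$ can take the place
of $w_1$. This does not create the trace $[9,2]$, since all common neighbors of
$w_9$ and $w_2$ are pairwise adjacent. We may therefore assume that $w_1$ has,
among the vertices of $T$, the fewest neighbors in the clique
$Q=N(w_2)\cap N(w_5)$. By Lemma~\ref{lem:c4}(b), $N(w_1)\cap Q$ is complete
to $T$.

By Lemma~\ref{lem:c4}(c) it suffices to show that $N(w_1)\sm N(w_8)$ is a
clique. By Lemma~\ref{lem:ring} the possible traces of its vertices are
$[9,3]$, $[0,3]$, $[0,4]$, $[1,4]$ and $[1,5]$. Two vertices whose traces both
include $\{0,3\}$, or both include $\{1,4\}$, are adjacent. So a non-adjacent
pair consists of a vertex $x$ with trace $[9,3]$ or $[0,3]$ and a vertex $y$
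with trace $[1,4]$ or $[1,5]$. If $y$ has trace $[1,4]$, then
$x$-$w_0$-$w_8$-$w_7$-$w_5$-$w_4$-$y$ is a $P_7$. If $x$ has trace $[0,3]$,
then $x$-$w_0$-$w_9$-$w_7$-$w_6$-$w_4$-$y$ is a $P_7$. In the remaining case
$x\in T$ and $y\in N(w_1)\cap Q$, so they are adjacent after all.
\end{proof}

\subsection*{When there is a Petersen graph or an icosahedron}

\begin{theorem}\label{thm:exc}
If $G$ has no clique cutset and contains the Petersen graph or the icosahedron,
then $G$ is exceptional.
\end{theorem}
\begin{proof}
Let $\Gamma$ be any copy of one of these graphs in $G$. We claim that:
\begin{equation}\label{eq:traces}
\parbox{0.85\textwidth}{Every trace on $\Gamma$ is empty, or $V(\Gamma)$, or
$N[x]\cap V(\Gamma)$ for some $x\in V(\Gamma)$, or (for the Petersen graph
only) a clique of size $1$ or $2$.}
\end{equation}
Proof: Let $R\ne\es$ be the trace of a vertex $u\notin V(\Gamma)$.

First let $\Gamma$ be the Petersen graph, and suppose that $R$ is not a clique.
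Since $\Gamma$ has diameter two, $R$ is connected. If $R$ contains a $P_4$,
then the common neighbor of its ends completes a $5$-hole in $R$. Otherwise $R$
is a star, so it is a closed neighborhood or a $P_3$. By symmetry we may thus
assume that $R=\{h_0,h_1,h_2\}$ or $R\supseteq\{h_0,\ldots,h_4\}$. As
$h_2$-$u$-$h_0$-$g_0$-$g_3$-$g_1$-$g_4$ is not a $P_7$, the second alternative
holds and some $g_i$ is in $R$. But $g_i,h_{i+2}\in R$ implies $g_{i+2}\in R$,
so $R=V(\Gamma)$.

Now let $\Gamma$ be the icosahedron. Choose the poles so that $R$ meets the
ring, and apply Lemma~\ref{lem:ring}. If the trace on the ring is an interval
of size $4$, say $[0,3]$, then $u$ is adjacent to neither pole, and
$u$-$w_2$-$p$-$w_6$-$w_5$-$p'$-$w_9$ is a $P_7$. In the other cases
Lemma~\ref{lem:c4}(a) determines the adjacency between $u$ and the poles, and
$R$ is $V(\Gamma)$ or a closed neighborhood. This proves (\ref{eq:traces}).

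\smallskip
For $x\in V(\Gamma)$ let $Q_x$ be the set of vertices with the same trace as
$x$, and let $B$ be the union of these sets. Let $U$ be the set of vertices
with trace $V(\Gamma)$, and let $L=V(G)\sm(B\cup U)$. Each $Q_x\cup U$ is a
clique.

By (\ref{eq:traces}), the size of a trace lies in $\{0,1,2,4,10\}$ for the
Petersen graph and in $\{0,6,12\}$ for the icosahedron. Replacing $x$ with a
vertex of $Q_x$ gives another copy of $\Gamma$, and changes the size of each
trace by at most one. So sizes greater than $2$ do not change, which shows that
$B$ is a blowup of $\Gamma$. Replacing vertices one at a time also shows that
every $r\in L$ has a clique as its trace on every copy made of one vertex from
each $Q_x$. Hence $N(r)\cap B$ is a clique, and it is empty in the icosahedral
case.

Suppose that $r,r'\in L$ are adjacent, and that some $x\in B$ is adjacent to
$r$ and not to $r'$. Then $\Gamma$ is the Petersen graph, and we may assume
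that $x\in V(\Gamma)$. One of the three neighbors of $x$ in $\Gamma$, say $y$,
is adjacent to neither $r$ nor $r'$. The non-neighbors of $x$ in $\Gamma$ form
a $6$-hole. This hole is anticomplete to $r$ and has four consecutive vertices
not adjacent to $r'$. The neighbors of $y$ on it are two opposite vertices, so
one of them, $z_1$, is among these four. Let $z_1$-$z_2$-$z_3$ be a path within
these four vertices. Then $r'$-$r$-$x$-$y$-$z_1$-$z_2$-$z_3$ is a $P_7$, a
contradiction.

So all vertices in a component of $L$ have the same neighbors in $B$, and the
neighborhood of that component is a clique cutset. Therefore $L=\es$ and $G$ is
exceptional.
\end{proof}

\subsection*{When there is no bisimplicial vertex}

The analysis in \cite{KM} relies on a theorem of Brandst\"adt and Ho\`ang
\cite{BH}: in a $(P_6,C_4)$-free graph with no clique cutset, every $5$-hole is
dominating. This fails in our class, and the next lemma takes its place.

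\begin{lemma}\label{lem:dom}
Suppose that $G$ has no clique cutset. Let $D$ be a non-empty connected set,
maximal subject to $N[D]\ne V(G)$, and let $S=N(D)$ and $M=V(G)\sm N[D]$. Then:
\begin{enumerate}[(a)]\setlength\itemsep{0pt}
\item $S$ is not a clique, and $M$ is a clique that is complete to $S$.
\item If $D$ contains a hole, then it contains a hole $H$ such that every
vertex of $S$ has a neighbor in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The maximality of $D$ implies that $S$ is complete to $M$. Since $S$
separates $D$ from $M$, it is not a clique, and so $M$ is a clique.

(b) Fix $v\in M$, so that $D=V(G)\sm N[v]$. Choose a shortest hole $H$ in $D$,
and subject to this minimize the size of the component $W$ of $G\sm N[H]$ that
includes $v$. Every vertex of $N(W)$ lies outside $H$ and has a non-empty trace
on $H$. First:
\begin{equation}\label{eq:pend}
\mbox{If the trace of $x\in N(W)$ is a clique, then $x$ is complete to $W$.}
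\end{equation}
Indeed, $x$ is an end of a $P_5$ whose other vertices lie in $H$. If $x$ were
mixed on $W$, an edge of $W$ would extend this path to a $P_7$. Next we claim
that:
\begin{equation}\label{eq:nonhub}
\mbox{If $x\in N(W)$ is not complete to $H$, then $xv\in E(G)$.}
\end{equation}
Proof: Suppose not. Then $x\in D$, and its trace is not a clique by
(\ref{eq:pend}). Take a maximal subpath of $H$ consisting of non-neighbors of
$x$. This subpath, its two neighbors on $H$, and $x$ form a hole $H'$ in $D$.
As $H'$ is not shorter than $H$, it arises from $H$ by replacing one vertex $h$
with $x$, and $x$ is adjacent to $h$.

If some $y\in N(W)$ lay outside $N[H']$, its trace on $H$ would be $\{h\}$. By
(\ref{eq:pend}), $\{x,h,y,w\}$ would then induce a $C_4$ for any
$w\in W\cap N(x)$. So $N(W)\subseteq N[H']$, and the component of $G\sm N[H']$
that includes $v$ lies in $W\sm N(x)$. This contradicts the choice of $H$, and
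proves (\ref{eq:nonhub}).

\smallskip
A vertex $x\in N(W)$ that is complete to $H$ is adjacent to every other
$y\in N(W)$. Indeed $x$ and $y$ have two non-adjacent common neighbors: either
both in $H$ or, by (\ref{eq:pend}), one in $H$ and one in $W$. Since $N(W)$
separates $W$ from $H$, it includes non-adjacent vertices $y,y'$. Neither is
complete to $H$, so both are adjacent to $v$ by (\ref{eq:nonhub}). Every
$x\in N(W)$ that is complete to $H$ is a common neighbor of $y$ and $y'$, and
hence is adjacent to $v$ as well.

Thus $N(W)\subseteq N(v)$. The set $D$ is connected, includes $H$ and avoids
$N(W)$, so it avoids $N[W]$. Hence $W\subseteq M$, and consequently
$S\subseteq N(W)\subseteq N(H)$.
\end{proof}

\begin{theorem}\label{thm:hole}
In the setting of Lemma~\ref{lem:dom}, suppose that $D$ contains a hole and
that $v\in M$ is not bisimplicial. Then $G$ contains $J_1$, $J_2$, $I^-$ or the
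Petersen graph.
\end{theorem}
\begin{proof}
Let $H=h_0$-$h_1$-$\cdots$-$h_0$ be the hole given by Lemma~\ref{lem:dom}(b).
We consider the traces on $H$ of the vertices of $S$. Each is non-empty, and is
either all of $H$ or a union of subpaths separated by gaps of at least two
vertices. Since $v$ is complete to $S$ and anticomplete to $H$,
Lemma~\ref{lem:c4} gives:
\begin{equation}\label{eq:adj}
\parbox{0.85\textwidth}{Two vertices of $S$ are adjacent if their traces meet.
They are non-adjacent if their traces are disjoint and joined by an edge
of $H$.}
\end{equation}
Let $\Lambda$ be the graph whose vertices are the traces that occur, two being
adjacent when they are disjoint. As $v$ is not bisimplicial, the complement of
$G[S]$ has an induced odd cycle. Its length is $3$ or $5$, because $G$ is
$C_4$-free. By (\ref{eq:adj}) this cycle maps to a closed walk of the same
length in $\Lambda$. Hence:
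\begin{equation}\label{eq:odd}
\mbox{$\Lambda$ has a cycle of length $3$ or $5$.}
\end{equation}

\emph{Case 1: $|H|=7$.} No trace is a subpath with at most three vertices,
since $v$, a vertex with such a trace and five vertices of $H$ would form a
$P_7$. So every trace includes four consecutive vertices, or is one of
\[
X_i=\{h_{i-2},h_{i+2}\},\qquad Y_i=\{h_{i-3},h_i,h_{i+3}\}.
\]
Traces of the first kind are isolated in $\Lambda$. Among the others, those
disjoint from $X_0$ are $X_{\pm1}$, $X_{\pm2}$, $Y_0$ and $Y_{\pm3}$, and the
only sets $Y_j$ disjoint from $Y_0$ are $Y_{\pm2}$.

If $s$ has trace $X_0$ and $s'$ has trace $X_{-2}$ or $Y_3$, then
$s'$-$h_0$-$h_1$-$h_2$-$s$-$h_5$-$h_4$ is a $P_7$ by (\ref{eq:adj}). So, by
symmetry, if $X_i$ occurs then $X_{i\pm2}$ and $Y_{i\pm3}$ do not. Every edge
of $\Lambda$ is therefore of the form $X_iX_{i+1}$, $X_iY_i$ or $Y_iY_{i+2}$.

A cycle of $\Lambda$ that uses only sets $Y_j$ has length $7$. Any other cycle
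includes a path $Y_i$-$X_i$-$X_{i+1}$-$Y_{i+1}$, because $X_j$ and $X_{j+2}$
never both occur. The ends of this path are non-adjacent and have no common
neighbor in $\Lambda$. This contradicts (\ref{eq:odd}).

\smallskip
\emph{Case 2: $|H|=6$.} No trace is a clique, again because $G$ is $P_7$-free.
So every trace is $H$, a subpath with three or four vertices, or a pair of
opposite vertices. Two such sets are disjoint only if they are complementary
three-vertex paths or distinct opposite pairs. By (\ref{eq:odd}) all three
opposite pairs occur. Three vertices with these traces are pairwise
non-adjacent by (\ref{eq:adj}), and together with $H$ and $v$ they induce the
Petersen graph.

\smallskip
\emph{Case 3: $|H|=5$.} Every trace is $H$ or a subpath with at most three
vertices.

Suppose first that no trace is a single vertex. A three-vertex trace has degree
at most one in $\Lambda$, and the disjointness relation on the five edges of
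$H$ is a $5$-cycle. So by (\ref{eq:odd}) all five edges occur as traces. Let
$w_{2i}$ have trace $\{h_{i-1},h_i\}$, and put $w_{2i+1}=h_i$ and $p=v$. By
(\ref{eq:adj}) these vertices induce $I^-$.

Now suppose that some $s\in S$ has trace $\{h_0\}$. No $s'\in S$ has trace
$\{h_1\}$, as $s'$-$v$-$s$-$h_0$-$h_4$-$h_3$-$h_2$ would be a $P_7$. For the
same reason, $\{h_i\}$ and $\{h_{i+1}\}$ never both occur. By
Lemma~\ref{lem:c4}(c), $S\sm N(h_0)$ includes two non-adjacent vertices $x,y$.
Their traces are disjoint subpaths of $h_1$-$h_2$-$h_3$-$h_4$. So, up to
symmetry, $y$ has trace $\{h_3,h_4\}$ and $x$ has trace $\{h_1,h_2\}$ or
$\{h_2\}$. By (\ref{eq:adj}), $sy\notin E(G)$. There are three possibilities.
\begin{itemize}\setlength\itemsep{0pt}
\item $x$ has trace $\{h_1,h_2\}$. Then $sx\notin E(G)$, and we have a $J_1$
with $(a,b,c)=(v,h_0,s)$, $(a_1,b_1,c_1)=(x,h_1,h_2)$ and
$(a_2,b_2,c_2)=(y,h_4,h_3)$.
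\item $x$ has trace $\{h_2\}$ and $sx\in E(G)$. We have a $J_1$ with
$(a,b,c)=(h_0,h_2,h_1)$, $(a_1,b_1,c_1)=(s,x,v)$ and
$(a_2,b_2,c_2)=(h_4,h_3,y)$.
\item $x$ has trace $\{h_2\}$ and $sx\notin E(G)$. We have a $J_2$ with
$(x_1,x_2,x_3)=(h_1,x,s)$, $(y_1,y_2,y_3)=(v,h_0,h_2)$ and
$(z_1,z_2,z_3)=(y,h_4,h_3)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struc}]
Choose a smallest non-empty set $Z$ such that $K=N(Z)$ is a clique; the set
$V(G)$ shows that there is one. Let $G'=G[Z\cup K]$. Vertices of $Z$ have the
same neighbors in $G'$ as in $G$, so:
\begin{equation}\label{eq:inK}
\mbox{Every bisimplicial vertex of $G'$ lies in $K$.}
\end{equation}
In particular $G'$ is not complete.

Suppose that $G'$ has a clique cutset $K'$. Some component $Z'$ of $G'\sm K'$
is disjoint from $K$, so $Z'\subseteq Z$ and $N(Z')\subseteq K'$. By minimality
$Z'=Z$. Then $K\subseteq K'$ and $G'\sm K'$ is connected, a contradiction. So
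$G'$ has no clique cutset.

We now work in $G'$. A maximal clique including $K$ has a vertex $x$ that is
not universal. Extend $\{x\}$ to a set $D$ as in Lemma~\ref{lem:dom}, define
$S$ and $M$ accordingly, and pick $v\in M$. Since $K\subseteq N[x]$, we have
$v\notin K$, so $v$ is not bisimplicial. We claim that:
\begin{equation}\label{eq:hole}
\mbox{$D$ contains a hole.}
\end{equation}
Proof: Suppose not. By Lemma~\ref{lem:c4}(c), every simplicial vertex of
$G'[D]$ is bisimplicial in $G'$, and hence lies in $K$. A non-complete graph
with no hole has two non-adjacent simplicial vertices \cite{Di}. So $D$ is a
clique, and $D\subseteq K$.

Choose $s\in S$ with the fewest neighbors in $D$, and let $d$ be one of them.
By Lemma~\ref{lem:c4}(b), every neighbor of $s$ in $S$ is adjacent to $d$. Thus
the neighborhood of $s$ in $G'$ is covered by the cliques $D$ and
$M\cup(N(d)\cap S)$, and $s\in K$ by (\ref{eq:inK}). But then $s$, and
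therefore all of $S$, is complete to $D$. So $S\subseteq N(d)\cap N(v)$ is a
clique, contrary to Lemma~\ref{lem:dom}(a). This proves (\ref{eq:hole}).

\smallskip
By Theorem~\ref{thm:j}, $G$ contains neither $J_1$ nor $J_2$. So by
Theorem~\ref{thm:hole}, $G'$ contains the Petersen graph or $I^-$. Suppose that
$G'$ contains $I^-$ but not the icosahedron. By Theorem~\ref{thm:iminus}, some
ring vertex $w$ of a copy of $I^-$ in $G'$ is bisimplicial in $G'$. For any
vertex of $G$ outside $G'$, the trace on this ring lies in the clique $K$, and
so is empty by Lemma~\ref{lem:ring}. Hence $w$ is bisimplicial in $G$, a
contradiction. Therefore $G'$ contains the Petersen graph or the icosahedron,
and it is exceptional by Theorem~\ref{thm:exc}.
\end{proof}

\section{Bounds on the degree and the chromatic number}

\subsection{Degrees in exceptional graphs}

\begin{lemma}\label{lem:deg}
Let $G$ be an exceptional graph with $\omega(G)\le q$, and let $K$ be a clique
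of $G$. Suppose that every vertex outside $K$ has degree at least $2q-1$. Then
$q$ is divisible by $2$ or by $3$, and some vertex outside $K$ has degree
exactly $2q-1$. If $K=\es$, then $G$ is $(2q-1)$-regular.
\end{lemma}
\begin{proof}
Let $U$ be the set of universal vertices, and let $G\sm U$ be a blowup of
$\Gamma$ with cliques $Q_x$. Cliques of $G\sm U$ have size at most $q-|U|$. Let
$n_x$ be the size of the closed neighborhood of a vertex of $Q_x$. Call
$\{x,y\}$ a \emph{couple} if it is an edge of the Petersen graph, or a pair of
antipodal vertices of the icosahedron. We claim that every couple satisfies
\begin{equation}\label{eq:couple}
n_x+n_y\le4q-2|U|.
\end{equation}
For the Petersen graph, $n_x+n_y-2|U|$ is the sum of $|Q_a|+|Q_b|$ over the
four edges $ab$ that share exactly one end with $xy$. For the icosahedron,
$n_x+n_y-2|U|=|V(G)\sm U|$, which is one fifth of the sum of
$|Q_a|+|Q_b|+|Q_c|$ over the twenty triangles $abc$. In both cases
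(\ref{eq:couple}) follows.

If $Q_x\cup Q_y$ avoids $K$ for a couple $\{x,y\}$, then the hypothesis forces
$U=\es$ and $n_x=n_y=2q$, and every term in the corresponding sum equals $q$.
Every vertex of $\Gamma$ is in a couple, so this proves the last assertion.

The vertices $x$ with $Q_x\cap K\ne\es$ form a clique of $\Gamma$. In the
Petersen graph, some $5$-hole avoids this clique. Using its five edges as
couples, we get $|Q_a|+|Q_b|=q$ for each edge $ab$ of the hole. Summing these
equalities shows that $q$ is even.

In the icosahedron, some antipodal pair avoids this clique, so all twenty
triangles have total size $q$. Then $|Q_a|+|Q_b|$ is constant on the edges of
the $5$-hole around any vertex, so the five cliques on this hole have equal
size. Every edge lies on such a hole, so all the cliques $Q_x$ have size $q/3$.
\end{proof}

\subsection{Constructions}

Powers of cycles are standard examples of dense $C_4$-free graphs (see
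\cite{GHS}). Blowups of the icosahedron, which also have $\chi/\omega=4/3$,
appear in the work of Chudnovsky, Huang, Karthick and Kaufmann \cite{CHKK} on
(fork, $C_4$)-free graphs.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Let $G_q$ have vertex set $\mathbb Z_{4q-1}$, two vertices being adjacent
when their cyclic distance is at most $q-1$. Consecutive members of a stable
set are at least $q$ apart, so stable sets have size at most $3$. Hence $G_q$
is $P_7$-free and $\chi(G_q)\ge\lceil\frac{4q-1}3\rceil$.

Along a $4$-cycle of $G_q$ the signed steps add up to a multiple of $4q-1$ of
absolute value at most $4q-4$, hence to $0$. So the cycle lifts to the
integers, where the two neighbors of its least vertex differ by less than $q$.
Thus $G_q$ is $C_4$-free. Finally, a clique through $0$ lies in
$\{-(q-1),\ldots,q-1\}$, where cyclic and ordinary distances agree. So
$\omega(G_q)=q$.

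(ii) Let $F$ be a graph on $N=R(C_4,K_n)-1$ vertices with no $4$-cycle and no
stable set of size $n$. Its $k$-blowup is $(P_{2n-1},C_4)$-free, has clique
number at most $3k$, and has chromatic number at least $kN/(n-1)$. Letting $k$
grow gives $N\le3(n-1)c_{2n-1}$. Bohman and Keevash \cite{BK} proved that
$R(C_4,K_n)=\Omega(n^{3/2}/\log n)$, and the last assertion follows because
$c_t$ is non-decreasing.
\end{proof}

\subsection{Bounds for $(P_7,C_4)$-free graphs}

\begin{proof}[Proof of Theorem~\ref{thm:p7}]
Suppose that $\delta(G)\ge2q-1$. A bisimplicial vertex has degree at most
$2q-2$, so $G$ has none. Take $Z$ as in Theorem~\ref{thm:struc}, and apply
Lemma~\ref{lem:deg} to $G[N[Z]]$ with $K=N(Z)$. It shows that $\delta(G)=2q-1$
and that $q$ is divisible by $2$ or by $3$. This proves the bound on
$\delta(G)$.

The bound is attained for every $q$. The graph $G_q$ above is
$(2q-2)$-regular. The $\frac q2$-blowup of the Petersen graph and the
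$\frac q3$-blowup of the icosahedron, when defined, are $(P_7,C_4)$-free and
$(2q-1)$-regular, with clique number $q$.

We prove $\chi(G)\le2q-1$ by induction on $|V(G)|$. If $G$ has a clique cutset,
we color the pieces separately and permute colors so that they agree on the
cutset. If $G$ has a vertex of degree at most $2q-2$, we color that vertex
last. Otherwise $G$ is exceptional by Theorem~\ref{thm:struc}, and
$(2q-1)$-regular by Lemma~\ref{lem:deg}. It is connected and is neither a
complete graph nor an odd cycle, so Brooks's theorem \cite{Br} gives
$\chi(G)\le2q-1$.
\end{proof}

\end{document}
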